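\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tx}{\mathrm{Tx}}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Blind MIMOME Wiretap Channel with a Cooperative Jammer and Imperfect CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter, assisted by a cooperative jammer, sends a confidential message over a fast-fading Gaussian channel. All nodes have arbitrary numbers of antennas, and the eavesdroppers' channels are unknown to both senders. Lashgari and Avestimehr found the secure degrees of freedom (SDoF) when there is no jammer and the legitimate channel is fed back perfectly after a delay. They left two problems open: the effect of a jammer, and the effect of noisy feedback. We solve both together, and also allow an imperfect estimate of the current channel. For every antenna configuration and every quality of the two estimates, the SDoF is the value of an explicit linear program of fixed size. The converse holds for arbitrary codes, and the scheme gives strong secrecy. Without a jammer the answer has a closed form, which identifies exactly how much feedback precision is needed. With a jammer and single-antenna nodes it equals $\min\{\beta/2,(1+\alpha)/3\}$, where $\alpha$ and $\beta$ are the quality exponents of the current and delayed estimates.
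\end{abstract}

\section{Introduction}
In the wiretap channel \cite{Wyner}, a positive number of secure degrees of freedom (SDoF) requires an advantage of the legitimate receiver that persists at high power. Such an advantage can come from extra antennas or from a jammer whose noise is aligned at that receiver \cite{XU,NY}. How much alignment is possible depends on the channel state information at the transmitters (CSIT).

Under fast fading, CSIT arrives late. Yang et al.\ \cite{YKPS} found the SDoF of the MIMO wiretap channel when both receivers supply delayed CSIT. Lashgari and Avestimehr \cite{LA} settled the \emph{blind} multi-antenna, multi-eavesdropper (MIMOME) channel, in which the eavesdroppers supply nothing. Their theorem assumes a single transmitter and noiseless feedback, and they proposed cooperative jamming and noisy feedback as the next problems.

The earlier results on these problems that we know of concern special cases. With a jammer, single antennas and perfect delayed CSIT, $1/3$ is achievable and is optimal among linear codes \cite{LAisit}. Mukherjee and Ulukus \cite{MU} treat a jammer under perfect instantaneous CSIT, with equally many antennas at all legitimate nodes. Imperfect current and delayed CSIT has been studied for broadcast channels without secrecy \cite{YKGY,GJ,CE}. For a single transmitter and single-antenna receivers, secrecy has been studied with time-correlated fading \cite{HAL} and with alternating CSIT \cite{MTU}.

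Here we determine the SDoF with a jammer of any size and with current and delayed CSIT of any quality, for all antenna configurations. The theorem of \cite{LA} is the case of no jammer, no current CSIT and perfect feedback.

Our scheme extends the artificial noise alignment of \cite{YKPS,LA,LAisit}. The two senders create pairs of noise digits whose sums are known to the legitimate receiver, and reuse them at other times and power levels. The secret keys produced in one round protect the next, as in \cite{AFJK}.

The converse rests on a Threshold Lemma. It shows that a receiver with an uncertain channel decodes all inputs above some power level and is saturated below it. Its proof starts from the collision estimate of the aligned images method of Davoodi and Jafar \cite{DJ}, and optimizes over scales as in the dimension profiles of Falconer and Howroyd \cite{FH}. The lemma lets us isolate, for a general code, what the receiver learns about each sender separately. For linear codes, this separation is the idea behind the rank ratio inequality of \cite{LAS}.

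{\bf Notation.} Logarithms are binary, and $[x]^+=\max(x,0)$. We write $H$ for entropy and $\mathsf h$ for differential entropy. At power $P$, the part of a vector $x$ above \emph{level} $r$ is $[x]_r=\lfloor P^{-r/2}x\rfloor$, where real and imaginary parts are rounded. For sequences, $[x]_r=([x(t)]_{r_t})_t$ and $\bar r=\frac1n\sum_t\Ex r_t$. Constants $C$ do not depend on $P$ or $n$.

\section{System Model and Main Results}
The transmitter $\Tx_1$ has $m_1\ge1$ antennas and the jammer $\Tx_2$ has $m_2\ge0$. Put $m=m_1+m_2$. The legitimate receiver $\Rx_1$ has $n_1$ antennas. There are finitely many eavesdroppers, the largest with $E\ge1$ antennas. If $x(t)=(x_1(t),x_2(t))$ is the input, $\Rx_1$ and an eavesdropper observe
\[
G(t)x(t)=G_1(t)x_1(t)+G_2(t)x_2(t)\qquad\text{and}\qquad G_e(t)x(t),
\]
respectively, in independent $\mathcal{CN}(0,I)$ noise. The channel matrices are i.i.d.\ over time. Their laws do not depend on $P$ and have finite second moment and finite differential entropy.

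Both senders learn an estimate $\hat G(t)$ before slot $t$ and an estimate $\tilde G(t)$ after it. The triples $(\hat G,G,\tilde G)$ are i.i.d.\ over time and independent of the eavesdroppers' channels. For exponents $0\le\alpha\le\beta\le1$, the scaled errors
\[
\Delta=P^{\alpha/2}(G-\hat G),\qquad \tilde\Delta=P^{\beta/2}(G-\tilde G)
\]
have second moments at most $C$ and satisfy
\begin{equation}\label{csit}
\mathsf h(\Delta|\hat G)\ge-C\ \text{ if }\alpha<1,\qquad
\mathsf h(\tilde\Delta|\hat G,\tilde G)\ge-C\ \text{ if }\beta<1 .
\end{equation}
This covers uniformly quantized feedback, and Rayleigh fading with Gaussian estimation errors. Perfect delayed CSIT is $(\alpha,\beta)=(0,1)$. All receivers know the collection $\cG$ of all channels and estimates.

\begin{definition}
A code of length $n$ has a uniform message $W$ and private random variables $\Omega_1,\Omega_2$, with $W,\Omega_1,\Omega_2,\cG$ independent. The input $x_1(t)$ is a function of $(W,\Omega_1,\hat G^t,\tilde G^{t-1})$, and $x_2(t)$ is a function of $(\Omega_2,\hat G^t,\tilde G^{t-1})$. Each has average power at most $P$.
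\end{definition}

\begin{definition}
A number $d$ is achievable if for each $P$ there are codes with error probability tending to zero, such that
\[
\liminf_{P\to\infty}\liminf_{n\to\infty}\frac{H(W)}{n\log P}\ge d,\qquad
\limsup_{P\to\infty}\limsup_{n\to\infty}\frac{I(W;y_e^n|\cG)}{n\log P}=0
\]
for the output $y_e^n$ of every eavesdropper. The SDoF is the supremum of such $d$.
\end{definition}

Define
\[
N=\min(n_1,m),\quad h_i=\min(m_i,N),\quad q=h_1+h_2-N,\quad b_i=h_i-q,\quad p_i=m_i-h_i .
\]
The receive space has $q$ dimensions common to both senders and $b_i$ private to $\Tx_i$, and $G_i$ has a null space of dimension $p_i$. We often use that $p_i>0$ implies $h_i=N$ and $b_{3-i}=0$.

The linear program has nonnegative variables $d,\kappa_1,\kappa_2,y,o$, and a nonnegative variable $\mu_\theta$ for each of six \emph{types} $\theta\in\{*,\emptyset,1,2,12,\circ\}$. We abbreviate
\begin{gather*}
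\pi=\mu_*,\quad \sigma=\mu_\circ,\quad \nu=\mu_\emptyset+\mu_1+\mu_2+\mu_{12},\quad \nu_i=\mu_i+\mu_{12},\\
\tau=\pi+\nu,\quad L=\tau+\sigma,\quad d_1=d,\quad d_2=0 .
\end{gather*}
Let $p_{i\theta}=p_i$ for $\theta\in\{*,i,12\}$ and $p_{i\theta}=0$ otherwise. Define $k_i^j$ and $c_{i\theta}^j$ by
\[
\begin{array}{c|ccc}
 & j=0&j=1&j=2\\\hline
k_i^j&0&\kappa_i-d_i&\kappa_i-d_i+y\\
c_{i\theta}^j&m_i&(q+p_i)\mathbf 1\{\theta\ne\circ\}&p_{i\theta}
\end{array}
\]

\begin{theorem}\label{main}
For all antenna numbers and all $0\le\alpha\le\beta\le1$, the SDoF is the maximum of $d$ subject to
\begin{align}
&\pi\le\alpha,\qquad \tau+o\le\beta,\qquad L+o\le1,\label{L1}\\
&\kappa_1+\kappa_2+y\le NL,\qquad \kappa_i+y\le h_iL\ \ (i=1,2),\qquad y\le q\tau,\label{L2}\\
&d\le N(1-\nu),\qquad d\le N(1+\alpha-\tau-o),\label{L3}\\
&d+b_1\nu+y+[\kappa_2-b_2L]^+\le h_1,\label{L4}\\
&d_i+N\nu_i+\kappa_{3-i}\le N\ \ (i=1,2),\label{L5}\\
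&d+\kappa_1+\kappa_2+N(\nu_1+\nu_2)\le N(1+L+o),\label{L6}\\
&k_1^{j_1}+k_2^{j_2}\ge\sum_\theta\mu_\theta\,[E-c_{1\theta}^{j_1}-c_{2\theta}^{j_2}]^+\qquad(j_1,j_2\in\{0,1,2\}).\label{cut}
\end{align}
The SDoF is unchanged if we require strong secrecy, $I(W;y_e^n|\cG)\to0$.
\end{theorem}

We call (\ref{cut}) the \emph{cut} $(j_1,j_2)$. The variables have the following meaning. The eavesdropper is saturated on a fraction $L$ of the power levels. The receiver does not separate the inputs on a part $\tau$ of those levels, nor on a further fraction $o$. It learns $\kappa_i$ dimensions about $\Tx_i$ alone, and $y$ dimensions that mix the two senders. The type of a level records who places noise in a null space there, and type $*$ uses the current estimate to do so.

The SDoF is zero when $E\ge m$. In the following cases, which include every configuration without a jammer, the program has a short solution.

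\begin{corollary}\label{cor}
Let $m_1\ge N\ge m_2$ and $E\le m$. Suppose that $m_2\in\{0,N\}$ or $\alpha=0$. Put
\[
d_0=[N-E]^+,\qquad e=[E-p_1]^+,\qquad \gamma=\min(N,E)-e+\min(m_2,e/2).
\]
Then
\[
\mathrm{SDoF}=\min\Big\{d_0+\gamma\beta,\ \frac{N\,(d_0+\gamma(1+\alpha))}{N+\gamma}\Big\}.
\]
\end{corollary}

To compare with \cite{LA}, let $m_2=0$ and $m>\max(n_1,E)$, and put $\bar m=\min(m,n_1+E)$ and $\bar n=\min(n_1,E)$. Then $\gamma=\bar m-\max(n_1,E)$, which gives the first row of Table~\ref{tab}. In particular, for $\alpha=0$, noisy feedback attains the SDoF of \cite{LA} if and only if
\[
\beta\ge\frac{\bar n}{\bar m-E+\bar n}.
\]

\begin{table}[h]
\centering\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|}\hline
Configuration&Earlier result, for $(\alpha,\beta)=(0,1)$&SDoF for all $(\alpha,\beta)$\\\hline
No jammer, $m>\max(n_1,E)$&$\frac{n_1(\bar m-E)}{\bar m-E+\bar n}$ \cite{LA}&$\min\big\{[n_1-E]^++\gamma\beta,\frac{n_1(\bar m-E+\gamma\alpha)}{\bar m-E+\bar n}\big\}$\\\hline
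$m_1=m_2=n_1=E=1$&$\frac13$ among linear codes \cite{LAisit}&$\min\big\{\frac\beta2,\frac{1+\alpha}3\big\}$\\\hline
\end{tabular}
\vspace{2mm}
\caption{Two special cases of Theorem~\ref{main}}\label{tab}
\end{table}

A larger jammer brings a further effect. For $(m_1,m_2,n_1,E)=(3,3,1,4)$ with perfect delayed CSIT, the transmitter alone has zero SDoF, while the SDoF with the jammer is $2/5$. Setting $o=0$ would allow at most $1/3$. So it pays to send signals that the eavesdropper can separate and the legitimate receiver cannot. Appendix~\ref{appcor} verifies these special cases.

\section{Proof of Achievability}
\subsection{Two lemmas}
The first lemma serves both directions of the theorem. It is proved in Appendix~\ref{appthr}.

\begin{lemma}[Threshold Lemma]\label{thr}
For $t=1,\dots,n$ let $z_t=(U_t,V_t)\in\mathbb C^k\times\mathbb C^l$ and $F_t\in\mathbb C^{k\times l}$ be random, let $Y_t=[U_t+F_tV_t]_0$, and let $\cS$ be any side information. Let $D$ be the expected relative entropy of the law of $F=(F_t)_t$ given $(z,\cS)$ from the law with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Put
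\[
\Lambda=\frac1n\sum_t\Ex\log(1+\|z_t\|^2),\qquad \delta=C\big(D+n\log(2+\Lambda)\big),
\]
where $C=C(k,l)$. There are levels $r_t\ge0$, functions of $(z,\cS)$, with $P^{r_t}\le C(1+\|z_t\|^2)$ and $H(r)\le\delta$, such that
\begin{align}
H(Y|F,\cS)&\ge H([z]_r,r|\cS)+kn\bar r\log P-\delta,\label{t1}\\
H([z]_r,r|Y,F,\cS)&\le\delta,\qquad H(Y|[z]_r,r,F,\cS)\ge kn\bar r\log P-\delta,\label{t2}\\
H(Y|F,\cS)&\ge H([U]_0|\cS)-\delta.\label{t3}
\end{align}
\end{lemma}

The value of the program is continuous in $(\alpha,\beta)$. We may therefore work with a rational feasible point, obtained by lowering $\alpha$ and $\beta$ slightly. The second lemma, proved in Appendix~\ref{appnf}, puts such a point in a form that we can implement.

\begin{lemma}\label{nf}
Suppose a rational feasible point has value $d>0$. Then there are nonnegative rationals $\mu_\theta,y,x_i,\rho_i,\omega_{i\theta}$ such that $\pi\le\alpha$, $\tau\le\beta$, $L\le1$, $\nu_i=0$ whenever $p_i=0$, and
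\begin{gather*}
x_1+x_2+y=qL,\qquad \rho_1+\rho_2=q(1-L),\qquad \sum_\theta\mu_\theta\omega_{i\theta}\le y\le q\tau,\\
\omega_{i\theta}\le q+p_i-p_{i\theta},\qquad \omega_{i\circ}=0 .
\end{gather*}
With $\kappa_i=b_iL+x_i$ and $S_i=b_i+x_i+\rho_i$, they also satisfy:
\begin{itemize}
\item[(a)] $d\le N(1-\nu)$, \ $S_1\ge d+b_1\nu+[q\nu_1-y]^+$, \ and $S_2\ge N\nu_2-y$.
\item[(b)] Either $\nu_1=0$, or $x_2=0$, or both $L=1$ and $b_1=0$.
\item[(c)] For each nonempty $\mathcal I\subseteq\{1,2\}$,
\[
\sum_{i\in\mathcal I}(\kappa_i-d_i)\ge\sum_\theta\mu_\theta[E_\theta-c_\theta(\mathcal I)]^+,\qquad
c_\theta(\mathcal I)=\sum_{i\in\mathcal I}(p_{i\theta}+\omega_{i\theta})+\sum_{i\notin\mathcal I}m_{i\theta}.
\]
\end{itemize}
Here $E_\theta=E$ and $m_{i\theta}=m_i$, with one exception. In the \emph{reduced case}, where $p_1p_2>0$ and $E>2N$, we have $\sigma=0$, $E_\emptyset=2N$ and $m_{i\emptyset}=\omega_{i\emptyset}=N$.
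\end{lemma}

\subsection{Layers and cells}
Choose $K$ so that $\pi,\nu,L$ are multiples of $1/K$, and let $Q=P^{1/(2K)}/(\log P)^{\Theta(1)}$ be a power of two. \emph{Layer} $\ell\in\{1,\dots,K\}$ has amplitude $Q^{\ell-1}$ and \emph{height} $\ell/K$. A \emph{digit} is a Gaussian integer with both parts in $\{0,\dots,Q-1\}$. A \emph{fresh} digit is uniform and independent of everything before it.

A block consists of $B$ sub-blocks of $n_0$ slots, all with the same pattern. The numbers $K,B,n_0$ stay fixed as $P\to\infty$. The \emph{size} of a set of digits, cells or layers is its number per slot divided by $K$. Entropies are per slot, divided by $\log P$, and conditioned on $\cG$. We omit $o(1)$ terms.

The receiver uses $N$ antennas. Let $J=[J_1\ J_2]$ be the following $0/1$ matrix. The $b_i$ \emph{private inputs} of $\Tx_i$ feed $b_i$ outputs of their own. The $q$ \emph{common inputs} of the two senders are added on the remaining $q$ outputs. The $p_i$ \emph{null inputs} feed nothing. If $\alpha>0$, changes of basis at the three nodes, rational in $\hat G$, bring $\hat G$ to $J$. If $\alpha=0$, we simply write $G=J+(G-J)$. In both cases the channel becomes
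\[
J+\varepsilon\Delta',\qquad \varepsilon=P^{-\alpha/2}.
\]

With probability tending to one, $\Delta$, $\tilde\Delta$ and the finitely many matrices and inverses used below have norm at most $\log P$. This is because $G$ has a fixed density, and $\hat G\to G$ in probability when $\alpha>0$. We condition on this event, which is a product of events for single slots. A sender whose precoder is too large stays silent, so the choice of $Q$ ensures the power constraint. We say that one variable \emph{determines} another if it leaves $(\log P)^{O(1)}$ candidates for it. Rounding, carries and noise are then harmless. For example, the part of $\sum_\ell Q^{\ell-1}\lambda_\ell$ above a given height determines the Gaussian integers $\lambda_\ell=O(Q)$ above that height.

Give a fraction $\mu_\theta/\nu$ of the slots the \emph{class} $\theta\in\{\emptyset,1,2,12\}$; if $\nu=0$ the class is irrelevant. In a slot of class $\theta$, the layers with heights in $(0,\pi]$, $(\pi,\tau]$ and $(\tau,L]$ have types $*$, $\theta$ and $\circ$. Layers above $L$ are \emph{public}.

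A \emph{cell} is a triple (slot, layer, output). It is \emph{dirty} if its height is at most $\nu$, and \emph{clean} otherwise. A dirty cell is \emph{$i$-forced} if its slot has class $i$ or $12$. Noise on the null inputs of $\Tx_i$ will leak only into such cells. Each sender \emph{owns} its private cells. The next lemma, proved in Appendix~\ref{appnf}, distributes the common ones.

\begin{lemma}\label{cells}
For suitable $n_0$ and $g,d'\ge0$, each common cell can be labelled as owned by $\Tx_1$, owned by $\Tx_2$, or \emph{shared}, so that the following hold.
\begin{enumerate}
\item The shared cells have size $y+g$ and heights at most $\tau$. The senders own cells of sizes $S_1-g-d'$ and $S_2+d'$. The public cells of $\Tx_i$ have size $S_i-\kappa_i$.
\item In each slot all dirty common cells have the same label, and this label is ``shared'' if the slot has any shared cell. No $i$-forced cell is owned by $\Tx_{3-i}$.
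\item $\Tx_1$ owns clean \emph{data cells} of size $d-d'$. $\Tx_2$ owns clean \emph{repeat cells} of size $d'$, and \emph{overlay cells} of size $d'$ that make up the dirty common cells of certain slots.
\item $\Tx_2$ owns \emph{resolving cells} of size $g$, disjoint from the repeat cells. A dirty resolving cell lies in a slot of class $\emptyset$ without shared cells, in which all dirty cells of $\Tx_2$ are resolving.
\end{enumerate}
\end{lemma}

\subsection{Transmission and decoding}
Each sub-block creates two \emph{pair vectors} $w_1,w_2$, with one digit for each shared cell. Sender $i$ knows $w_i$, and the receiver determines $w_1+w_2$. The next sub-block transmits integer linear forms of these vectors, with a separate form for each use. We fix the forms in general position: together with the coordinate forms, every subfamily has maximal rank. The following signals are added.
\begin{enumerate}
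\item Every input carries a uniform \emph{mask} digit in every non-public layer. The receiver knows the masks and removes them. Let $M_i$ be the size of the masks of $\Tx_i$.
\item In a shared cell both senders send fresh digits. In any other cell the owner sends a symbol. It is a uniform data digit in a data cell, a form $\lambda'(w_2)$ in a resolving cell, a digit specified below in a repeat cell, and a fresh digit otherwise. In an overlay cell $\Tx_1$ also sends a data digit.
\item In each unshared common cell of height at most $\tau$, the senders add $\lambda(w_1)$ and $\lambda(w_2)$, using the same form $\lambda$.
\item In a layer of type $\theta\ne\circ$, each null input of $\Tx_i$ carries a fresh \emph{hidden} digit if $\theta\in\{*,i,12\}$, and a form of $w_i$ otherwise.
\end{enumerate}
In the reduced case, the null inputs carry nothing in layers of type $\emptyset$, not even masks. The first sub-block has no earlier pairs, and the last sends no overlay data. These end effects cost $O(1/B)$.

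\underline{Clean layers.} The receiver works downwards. Above height $\tau$ only $N$ inputs are active, and it inverts their channel. From height $\tau$ down, the interference due to $\varepsilon\Delta'$ has height at most $\nu$, so the receiver sees the channel $J$ in the clean layers. After subtracting $\lambda(w_1+w_2)$ it determines the owners' symbols, and the sums in shared cells. It removes these owners' symbols using the exact channel. Let $X_i'$ be what remains of the signal of $\Tx_i$.

\underline{Dirty layers of a slot with shared cells.} Choose a basis of $\mathbb C^N$, rational in the channel, with $q$ vectors in $\operatorname{Im}G_1\cap\operatorname{Im}G_2$ and $b_i$ further vectors in $\operatorname{Im}G_i$. Take the $\nu K$ lowest digits of each of the $h_i$ coordinates of the received image of $X_i'$. Sender $i$ \emph{records} those on its private coordinates. Those on the common coordinates, together with its digits in clean shared cells, enter the new $w_i$. The receiver determines the recorded digits and the new sum $w_1+w_2$.

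\underline{Dirty layers of any other slot.} Call the $N$ inputs through which the owners feed the dirty cells the \emph{pivots}. Use subscripts $\mathrm p$ and $\mathrm r$ for the pivots and the rest, so that $J_{\mathrm p}=I$. Inverting the pivot columns gives
\begin{equation}\label{F}
JX'+\varepsilon FX'_{\mathrm r},\qquad
F=(I+\varepsilon\Delta'_{\mathrm p})^{-1}(\Delta'_{\mathrm r}-\Delta'_{\mathrm p}J_{\mathrm r}).
\end{equation}
Ignore overlay data for the moment. Then $X'_{\mathrm r}$ consists of forms of the pair vectors and hidden digits. Hidden digits of type $*$ arrive below the noise. Any other hidden digit belongs to a sender that owns all $N$ dirty outputs. On an output owned by $\Tx_i$, substitute $w_{3-i}=(w_1+w_2)-w_i$ and remove known terms. The receiver obtains
\begin{equation}\label{O}
O=z+\varepsilon F_{\rm row}\,\xi_i .
\end{equation}
Here $z$ is the superposition of the owner's dirty symbols, $F_{\rm row}$ is a row of $F$, and $\xi_i$ is a fixed linear function of $w_i$ and the hidden digits of $\Tx_i$.

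If $z$ is fresh, $\Tx_i$ records the $\nu K$ lowest digits of $O$, which determine $O$. If the cells are resolving, $O$ depends only on the pair vectors and can be written in terms of either one. Each sender then records its own version, rounded. Likewise, for a clean resolving cell each sender records $\lambda'(w_i)$.

In a slot with overlay cells, $\Tx_2$ sends the $\nu K$ lowest digits of its $q$ common values $O$ in the repeat cells of the next sub-block. The receiver subtracts these values, solves an invertible $q\times q$ system for the data, and removes the data from the other outputs.

The senders compute all these quantities with $\tilde G$ in place of $G$. Since $X'$ has height at most $\tau\le\beta$, this changes them by $(\log P)^{O(1)}$.

Let $T_i$ consist of the masks and data of $\Tx_i$, its fresh digits in clean owned cells, and everything it has recorded. We have shown that the output of $\Rx_1$ and the masks determine $(T_1,T_2)$.

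\subsection{Equivocation}
Let $A=(A_1,A_2)$ be the public symbols, and $X_i$ the signal of $\Tx_i$ without them.

\begin{proposition}\label{prop}
Let $a_t\in\{0,1/K,\dots,L\}$ be random heights, one for each slot. Then
\[
H(T_i,[X_i]_a\,|\,a)\ge M_i+S_i+\sum_\theta\mu_\theta(a)(p_{i\theta}+\omega_{i\theta})-O(1/B),
\]
where $\mu_\theta(a)$ is the expected size of the layers of type $\theta$ above $a$.
\end{proposition}

\begin{proof}
Since $a$ takes boundedly many values, conditioning on it is free. Let $\Theta_i$ be $T_i$ without the resolving values. By Lemma~\ref{cells} it is a family of digits of size $M_i+S_i-g$. Let $\Xi_i$ be the family of hidden digits and pair vectors of $\Tx_i$. Together these families have as many digits as $\Tx_i$ draws independently. They also determine those drawn digits, slot by slot, through (\ref{O}) or through the invertible map from the $h_i$ non-null inputs onto $\operatorname{Im}G_i$. Hence $(\Theta_i,\Xi_i)$ has full entropy.

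From $T_i$ and $[X_i]_a$ we determine $\Theta_i$ and the following functions of $\Xi_i$ and the channels:
\begin{itemize}
\item all resolving values;
\item the hidden digits, the forms on null inputs, and the digits of $w_i$ in shared cells, all above $a$;
\item the forms on unshared common inputs above $a$. On an input that also carries a fresh $z$, we subtract $O$ and obtain instead $[\sum_\ell Q^{\ell-1}\lambda_\ell(w_i)-\varepsilon F_{\rm row}\xi_i]_a$.
\end{itemize}
By full entropy, the entropy of this list adds to the size of $\Theta_i$.

Each row of each matrix $F$ occurs at most once in the list. The family $\Xi_i$ is independent of the channels of the slots without shared cells. Given $(\hat G,\Delta'_{\mathrm p})$, the matrix $F$ in (\ref{F}) is an invertible affine function of $\Delta'_{\mathrm r}$. So for $\alpha<1$, (\ref{csit}) shows that it has conditional differential entropy at least $-O(\log\log P)$ bits. Move a factor $\log P$ from $F$ to $\xi_i$. Then Lemma~\ref{thr} applies with $k=1$ and $D=O(\log\log P)$, taking as side information $a$, the other channel variables and the unperturbed part of the list. By (\ref{t3}), deleting all the terms $\varepsilon F_{\rm row}\xi_i$ gives a lower bound on the entropy. For $\alpha=1$ these terms are negligible anyway.

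After the deletion we know the hidden digits above $a$. For each pair vector we know its resolving forms, and one further form or coordinate for each input above $a$ that carries it. (An input with $\lambda+\lambda'$ yields $\lambda$, since $\lambda'$ is known.) If these inputs have size $s$, general position gives rank $g+\min(y,s)$, and hence that much entropy.

In a layer of type $\theta\neq\circ$, spread a weight $\omega_{i\theta}$ evenly over the inputs of $\Tx_i$ that carry pair vectors. Each gets weight at most one. The inputs carrying a given pair vector occupy each such position of the sub-block pattern once, so their total weight is at most $y$. Thus $\min(y,s)$ is at least their weight above $a$. Summing proves the claim.
\end{proof}

Give an eavesdropper the symbols $A$, and extra independent antennas until it has $E$. Let $Z$ be its rounded noiseless output due to $X$. Its noisy output gives only $O(1)$ further bits. We have
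\[
H(Z|A)\le\sum_\theta\mu_\theta E_\theta .
\]
In the reduced case this holds because layers of type $\emptyset$ are the top non-public layers of their slots and have only $2N$ active inputs.

Apply (\ref{t1}) with $U=0$, $F=G_e$, and side information consisting of $T_{\mathcal I}=(T_i)_{i\in\mathcal I}$, $A$ and the legitimate channel variables. Rounding the levels to heights $a$ gives
\[
H(T_{\mathcal I},Z|A)\ge H(T_{\mathcal I},[X]_a|A)+E\bar a-O(1/K).
\]
The senders are independent given $\cG$, so the entropy on the right splits. For $i\in\mathcal I$ use Proposition~\ref{prop} and $H(A_i)\le S_i-\kappa_i$. For $i\notin\mathcal I$ the masks give $m_{i\theta}$ digits in each layer above $a$. A layer of type $\theta$ thus contributes $c_\theta(\mathcal I)$ if it is above $a$, and $E\ge E_\theta$ otherwise. Lemma~\ref{nf}(c) now gives
\begin{equation}\label{key}
H(T_{\mathcal I}|Z,A)\ge\sum_{i\in\mathcal I}(M_i+d_i)-\epsilon,\qquad \epsilon=O(1/K+1/B).
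\end{equation}

\subsection{From keys to a secure message}
A \emph{round} consists of many independent blocks. After each round, the senders transmit Slepian--Wolf indices \cite{SW} of normalized rate $o(1)$, from which the receiver recovers both $T_i$ sequences.

We use the following random binning theorem \cite[Thm.~1]{YAG}. If i.i.d.\ sources $T_i$ are binned separately at rates with $\sum_{i\in\mathcal I}R_i<H(T_{\mathcal I}|Z')$ for all nonempty $\mathcal I$, then the bin indices become jointly uniform and independent of the $Z'$ sequence in total variation. Its proof needs only the law of large numbers for $-\log p(T_{\mathcal I}|Z')$, so $Z'$ may be continuous. By (\ref{key}), sender $i$ obtains a key of rate $[M_i+d_i-2\epsilon]^+$, known to $\Rx_1$. One binning serves all the eavesdroppers. In the next round the keys supply the masks, and a one-time pad that turns message digits into data digits.

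Run $B$ rounds, with dummy data in the first. Suppose at first that the initial masks, the missing $O(\epsilon)$ of key rate and the Slepian--Wolf indices are conveyed secretly. Replace the keys by ideal ones, round after round. Each replacement costs a vanishing amount in total variation, and makes the next round's masks and data uniform and independent of the message and of the eavesdropper's past. So the error probability and the leakage rate vanish. Now send those auxiliary bits openly, with ordinary channel codes, in a fraction $O(\epsilon)$ of extra slots. The leakage grows by at most the number of these bits.

The whole protocol is a wiretap channel with finite input $W$. The informations about $W$ at the receiver and at each eavesdropper differ by at least $d-O(\epsilon)$. Random wiretap coding over independent uses of this channel achieves every smaller rate with strong secrecy \cite{Hay}. Letting $K,B\to\infty$ completes the achievability proof.

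\section{Proof of Converse for Theorem~\ref{main}}
Keep only the largest eavesdropper. Take a sequence of reliable and secure codes, and let $d$ be their normalized rate. Entropies are now divided by $n\log P$, and relations hold up to terms that vanish as $n\to\infty$ and then $P\to\infty$. We condition throughout on $\cG$ and on the level sequences below, which have negligible entropy.

If $f$ is a nonzero polynomial in the real and imaginary parts of $G$, then $\Ex|\log|f(G)||<\infty$. Indeed, a small negative power of $|f|$ is integrable under the Gaussian law, and the law of $G$ has finite relative entropy from that law. So rounding before or after a channel-dependent change of basis costs $O(1)$ bits per slot. In particular, if $n_1>m$, the first $m$ antennas determine the others within noise, and we may take $n_1=N$. We repeatedly use the resulting counting bound: a vector known above level $r$, whose remainder is confined to $k$ known directions, has entropy at most $k\bar r$.

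Let $\Pi_i(t)$ have $b_i$ orthonormal rows with $\Pi_iG_{3-i}=0$. The next lemma is derived from Lemma~\ref{thr} in Appendix~\ref{appstr}.

\begin{lemma}\label{str}
There are attenuated and rounded inputs $X=(X_1,X_2)$, and nonnegative level sequences $\chi,a,s,s_1,s_2$, with $\|X(t)\|^2\le P^{\chi_t}$, $\bar\chi\le1$ and $a\le\chi$, for which the following hold. Put
\[
V_i=[G_iX_i]_0,\quad Y=[GX]_0,\quad Z=[G_eX]_0,\quad A_i=[X_i]_a,\quad u=\min(s+\alpha,\beta,\chi).
\]
\begin{itemize}
\item[(a)] $H(W)=d$ and $H(W|Y)=I(W;Z)=I(W,X_1;X_2)=0$.
\item[(b)] With $A=(A_1,A_2)$, \ $H(A|Z)=0$ and $H(Z|A)=E\bar a$.
\item[(c)] $H([X]_u|Y)=0$, \ $H(Y|W)\ge N\bar s$, \ and $H([\Pi_1Y]_0|W)\ge b_1\bar s$.
\item[(d)] $H([X_i]_{s_i+\alpha}|V_i,W)=0$ and $H(V_i|W)\ge N\bar s_i$.
\end{itemize}
\end{lemma}

\subsection{The variables of the program}
In slot $t$, assign a type to each real level $\ell\in(0,a_t)$. The type is $\circ$ if $\ell>u_t$, and $*$ if $\ell\le\min(\alpha,u_t)$. Otherwise it lists the senders $i$ with $\ell\le s_{i,t}+\alpha$. Let $\mu_\theta$ be the average length of the levels of type $\theta$, and $o$ the average of $[u_t-a_t]^+$. Then
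\begin{equation}\label{avg}
L=\bar a,\quad \tau=\overline{\min(a,u)},\quad \tau+o=\bar u,\quad L+o=\overline{\max(a,u)},\quad \nu\le\bar s,\quad \nu_i\le\bar s_i ,
\end{equation}
and (\ref{L1}) follows. Define
\[
T_1=(W,[X_1]_u,[\Pi_1V_1]_0),\qquad T_2=([X_2]_u,[\Pi_2V_2]_0),\qquad T=(T_1,T_2).
\]
Each $T_i$ depends on sender $i$ alone, and $H(T|Y)=0$. Set
\[
\kappa_i=H(T_i|A_i)=H(T_i|A),\qquad y=H(Y|T,A).
\]

\subsection{Constraints at the legitimate receiver}
By independence and counting,
\[
\kappa_1+\kappa_2+y=H(Y|A)\le NL,\qquad \kappa_i+y=H(Y|A,T_{3-i})\le h_iL .
\]
Given $(T,A)$, the output $Y$ is known above level $\min(a,u)$ and outside the $q$ common directions. So $y\le q\tau$, which completes (\ref{L2}).

Next, $d+N\bar s\le H(Y)\le N$. Since $\bar s\ge\nu$ and $\bar s\ge\bar u-\alpha$, we get (\ref{L3}).

Lemma~\ref{str}(c) gives $H(T_1)\ge d+b_1\nu$. Then (\ref{L4}) follows from
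\[
H(T_1)+y\le H(Y|T_2)\le h_1,\qquad H(T_1)+\kappa_2+y\le H(Y|A_2)\le h_1+b_2L .
\]
The last step uses that $A_2$ determines $\Pi_2Y$ above level $a$.

The pair $(V_1,X_2)$ determines $W$. By independence so does $V_1$ alone. Hence $H(V_i)\ge d_i+N\nu_i$ by Lemma~\ref{str}(d). Conditioning on the other sender, as in the helper lemma of \cite{XU}, gives
\begin{equation}\label{help}
H(Y)=H(T_{3-i})+H(Y|T_{3-i})\ge H(T_{3-i})+d_i+N\nu_i ,
\end{equation}
which implies (\ref{L5}).

Let $A'=[X]_{\max(a,u)}$. Each of $T$ and $A$ determines $A'$, so $H(T)\ge H(A')+\kappa_1+\kappa_2$. Also $H(Y)\le H(A')+N(L+o)$. Add the two inequalities (\ref{help}), and bound one copy of $H(Y)$ in this way and the other by $N$. This proves (\ref{L6}).

\subsection{Constraints at the eavesdropper}
By Lemma~\ref{str}(a),(b), we have $H(W|A)=d$ and $H(Z|A,W)=EL$. Let $\mathcal K_i^0$ be empty, $\mathcal K_i^1=T_i$ and $\mathcal K_i^2=(T_i,V_i)$. By independence,
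\[
H(V_i|T_i,A,W)=H(Y|T_i,A,W,X_{3-i})\le y .
\]
Therefore $H(\mathcal K_i^j|A,W)\le k_i^j$ for $j=0,1,2$.

Given $(A,W,\mathcal K_i^j)$, the input $X_i$ has at most $c_{i\theta}^j$ unknown directions at a level of type $\theta$. For $j=0$ this is trivial. For $j=1$, the input is known above $u$ and the remainder lies along $\ker(\Pi_iG_i)$, of dimension $q+p_i$. For $j=2$, it is known above $\min(u,s_i+\alpha)$ and the remainder lies along $\ker G_i$, of dimension $p_i$.

In each slot, $c_{1\theta}^{j_1}+c_{2\theta}^{j_2}$ is nonincreasing in the level. Describe the inputs on the upper levels, where this number is at most $E$, and describe $Z$ on the levels below. This gives
\[
EL=H(Z|A,W)\le k_1^{j_1}+k_2^{j_2}+\sum_\theta\mu_\theta\min\{E,c_{1\theta}^{j_1}+c_{2\theta}^{j_2}\},
\]
which is (\ref{cut}). All variables are bounded, so a subsequential limit is a feasible point. This completes the proof of Theorem~\ref{main}.

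\section{Conclusion}
Theorem~\ref{main} determines the SDoF of the blind MIMOME wiretap channel with a cooperative jammer, for all antenna numbers and all qualities of current and delayed CSIT. It answers both questions raised at the end of \cite{LA}. We have not treated several independent jammers, for which the receive space no longer splits into private and common parts. The lower-order terms of the secrecy capacity are also left open.

\appendices
\section{Proof of the Threshold Lemma}\label{appthr}
The variational formula for relative entropy gives $\sum_t\Ex\|F_t\|^2\le C(D+n)$. So we may replace $z$ by $[z]_0$ at a cost $O(\delta)$, and this does not increase $D$. Add to $\cS$ the integers $\ell_t=\lceil\log(1+\|z_t\|^2)\rceil$, whose total entropy is $O(\delta)$.

Fix $\cS$ and let $\mathsf p$ be the conditional law of $z$. Let $j$ range over the integer vectors with $0\le j_t\le\ell_t+2$, and put $|j|=\sum_tj_t$. There are $R=\prod_t(\ell_t+3)$ such vectors, and $\Ex\log R=O(\delta)$. Define
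\begin{align*}
\mathsf p_j(z)&=\mathsf p\{z':\|z_t'-z_t\|^2\le2^{j_t}\text{ for all }t\},\\
\Psi(z,F)&=\mathsf p\{z':Y(z',F)=Y(z,F)\}.
\end{align*}
Let $\psi(z)$ be the mean of $\Psi(z,F)$ when $F$ is standard Gaussian. Then
\begin{equation}\label{dv}
H(Y|F,\cS)\ge\Ex[-\log\Psi]-I(z;F|\cS)\ge\Ex[-\log\psi]-2D .
\end{equation}
The first step is data processing for relative entropy. The second uses $I(z;F|\cS)\le D$ and $\Ex\log(\Psi/\psi)\le D$, the latter again by the variational formula.

For a standard Gaussian matrix $F_t$ and fixed vectors $u,v$,
\[
\Pr\{\|u+F_tv\|\le\sqrt{2k}\}\le C\max(1,\|(u,v)\|)^{-2k}.
\]
To see this, note that the density of $u+F_tv$ is at most $C\|v\|^{-2k}$. If $\|u\|>2\sqrt{2k}$, its density on the ball is at most $C\|v\|^{-2k}\exp(-\|u\|^2/4\|v\|^2)\le C'\|u\|^{-2k}$. The case $v=0$ is immediate. Grouping the points $z'$ by their dyadic distances from $z$, we obtain
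\[
\psi(z)\le C^nR\max_j\mathsf p_j(z)2^{-k|j|}.
\]
Let $j(z)$ attain the maximum, and put $r_t=j_t(z)/\log P$. The stated bounds on $r$ hold.

For a grid box $\mathcal B$ at scale $j$, let $\mathsf p^+(\mathcal B)$ be the mass of $\mathcal B$ and its neighbours. The sum of $\mathsf p^+$ over all scales and boxes is at most $C^nR$. If $\mathcal B$ is the box specified by $([z]_r,r)$, then $\mathsf p_{j(z)}(z)\le\mathsf p^+(\mathcal B)$. Gibbs' inequality gives
\[
H([z]_r,r|\cS)\le\Ex[-\log\mathsf p_{j(z)}(z)]+O(\delta).
\]
Together with (\ref{dv}), this proves (\ref{t1}).

Given $([z]_r,r,F)$, both $Y_t$ and $U_t$ lie in known balls of radius $C(1+\|F_t\|)P^{r_t/2}$, and for $U_t$ the matrix $F$ is not needed. So $H(Y|[z]_r,r,F,\cS)$ and $H([U]_0|[z]_r,r)$ are at most $kn\bar r\log P+O(\delta)$. The second bound and (\ref{t1}) give (\ref{t3}). For (\ref{t2}), expand $H(Y,[z]_r,r|F,\cS)$ in both orders and use the first bound and (\ref{t1}). Finally enlarge $C$. \qed

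\section{Proofs of Lemmas~\ref{nf} and~\ref{cells}}\label{appnf}
\subsection{Proof of Lemma~\ref{nf}}
If $p_i=0$, delete $i$ from the types $i$ and $12$. This keeps the point feasible and makes $\nu_i=0$. Cut $(1,0)$ gives $\kappa_1\ge d$. Hence $L>0$, and cut $(0,0)$ gives $E\le m$.

\underline{Case $p_1=0$.} Here $\nu_1=0$, so (b) holds. If $p_2=0$, take $x_2=[\kappa_2-b_2L]^+$ and $\rho_2=0$. Then $S_1=h_1-y-x_2$, and (a) follows from (\ref{L3}) and (\ref{L4}). If $p_2>0$, then $b_1=0$, and we take $x_1=\kappa_1$ and $\rho_1=0$. Then $S_1=\kappa_1$ and $S_2+y=N-\kappa_1$, and (a) follows from (\ref{L3}) and (\ref{L5}). In both cases the two equalities of the lemma fix the remaining $x_i$ and $\rho_i$. By (\ref{L2}) they are nonnegative and neither $\kappa_i$ decreases, so the cuts persist.

To find $\omega$, build a flow network. For each sender $i$, the source feeds a node $\mathsf K_i$ with capacity $\kappa_i-d_i$, a node $\mathsf W_i$ with capacity $y$, and nodes $\mathsf A_{i\theta}$ with capacities $\mu_\theta p_{i\theta}$. The other edges and capacities are
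\[
\mathsf W_i\xrightarrow{\infty}\mathsf A_{i\theta}\xrightarrow{\mu_\theta c^1_{i\theta}}\mathsf B_{i\theta}\xrightarrow{\mu_\theta m_i}\theta\xrightarrow{\mu_\theta E}\text{sink},\qquad
\mathsf K_i\xrightarrow{\infty}\mathsf B_{i\theta}.
\]
Given a network cut, put $j_i=0$ if $\mathsf K_i$ is on the source side, $j_i=1$ if $\mathsf W_i$ is and $\mathsf K_i$ is not, and $j_i=2$ otherwise. By (\ref{cut}) its capacity is at least $EL$. So a rational flow saturates the sink, and we may let it use the direct source edge into $\mathsf A_{i\theta}$ before using $\mathsf W_i$. Let $\mu_\theta\omega_{i\theta}$ be the flow from $\mathsf W_i$ to $\mathsf A_{i\theta}$. The nodes $\mathsf K_i$, $i\in\mathcal I$, must supply at least $\mu_\theta[E-c_\theta(\mathcal I)]^+$ to each $\theta$. This is (c).

\underline{Preparation for $p_1>0$.} Put
\[
e_\theta=[E-p_{1\theta}-p_{2\theta}]^+,\qquad \Gamma=\sum_{\theta\ne\circ}\mu_\theta e_\theta,\qquad \Phi=NL-E\sigma-d .
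\]
Cut $(1,1)$ gives $\kappa_1+\kappa_2\ge d+E\sigma$. With cut $(2,2)$, (\ref{L2}) and (\ref{L6}), every feasible point satisfies
\begin{equation}\label{phi}
y\le\Phi,\qquad \Gamma-y\le\Phi,\qquad d+N(\nu_1+\nu_2)\le N+\Phi+No .
\end{equation}
To \emph{reset} $\sigma$ means to replace it by $1-\tau$ if $E\le N$, and by $0$ if $E>N$. This does not decrease $\Phi$.

\underline{Case $p_1>0=p_2$.} Move type $\emptyset$ into type $1$, so that $\Gamma=e\tau$ with $e=[E-p_1]^+$. Reset $\sigma$. Take $x_2=\rho_2=0$, and $\omega_{i\theta}=y/\tau$ for $\theta\ne\circ$ (zero if $\tau=0$). Then $S_1=N-y$, and (a) follows from (\ref{L3}) and (\ref{L4}).

For $\mathcal I=\{1,2\}$, condition (c) reads $\Phi-y\ge[\Gamma-2y]^+$, which is in (\ref{phi}). The condition for $\{1\}$ follows, since $\kappa_2=0$. For $\{2\}$ the right side vanishes. This is clear if $E\le N$. Otherwise $\sigma=0$ and $y\ge\Gamma-\Phi\ge(E-m_1)\tau$.

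\underline{Case $p_1,p_2>0$.} Here $q=N$, $b_1=b_2=0$ and $\Gamma\le2\Phi$. Since $E\le m$, we have $e_*\le2N$. Move each of the types $1,2,12$ with $e_\theta>2N$ into type $\emptyset$, and redefine $e_\emptyset=\min(E,2N)$. This increases neither $\Gamma$ nor $\nu_i$.

Next add $\min(o,\alpha-\pi)$ to $\pi$ and the rest of $o$ to $\mu_\emptyset$. This raises $\Phi$ by $No$ and $\Gamma$ by at most $2No$. By (\ref{L3}), $d\le N(1-\nu)$ still holds. Reset $\sigma$ and put $y=\min(N\tau,\Phi)$. Then
\[
y\ge\Gamma/2,\qquad d+N(\nu_1+\nu_2)\le N+y,
\]
where for $y=N\tau$ the second inequality follows from $d\le N(1-\nu)$.

Put $S_1=d+[N\nu_1-y]^+$ and $S_2=N-d-\max(y,N\nu_1)\ge0$. These satisfy (a). If $E\le N$, then $L=1$ and we take $x_i=S_i$. If $E>N$, then $y=N\tau-d$, and we take $x_1=d$, $x_2=0$, $\rho_1=S_1-d$ and $\rho_2=S_2$. Thus (b) holds. Let $\omega_{i\theta}=e_\theta/2$ for $\theta\ne\circ$. The only nonzero term on the right of (c) is then $E\sigma$, for $\mathcal I=\{1,2\}$. So (c) follows from $\kappa_1\ge d$ and $y\le\Phi$. \qed

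\subsection{Proof of Lemma~\ref{cells}}
All sizes are rational, so for suitable $n_0$ every choice of dirty cells below can be made by whole slots. Put
\[
\zeta_1=d+b_1\nu+q\nu_1-S_1,\qquad \zeta_2=N\nu_2-S_2 .
\]
By (a) and $S_2\ge b_2$, we have $\zeta_i\le\min(y,q\nu_i)$.

Mark common cells of size $y$ as shared, and let $y_i$ be the size of the $i$-forced ones among them. Take first the cells forced by both senders. Then take just enough cells forced by one sender to reach $y_i\ge\zeta_i$. Continue with the remaining $2$-forced cells, the remaining dirty cells, and finally clean cells of height at most $\tau$. The second step could exceed the budget $y$ only if both $\zeta_i>q\mu_{12}$. But then $q=N$ and
\[
\zeta_1+\zeta_2-N\mu_{12}\le d+N\nu-(N-y)\le y .
\]

Give $\Tx_2$ unshared, non-public common cells of size $x_2$ that are not $1$-forced. This is possible by (b); in its third alternative, $x_1=S_1\ge q\nu_1-y_1$. Give the remaining $x_1$ to $\Tx_1$, and split the public common cells as $\rho_1,\rho_2$. Now $\Tx_i$ owns size $S_i$.

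The inequality $y_1\ge\zeta_1$ says that the clean cells of $\Tx_1$, together with its dirty common cells that are not $1$-forced, have size at least $d$. Let $d'$ be the shortfall of the clean cells alone. Hand size $d'$ of those dirty cells to $\Tx_2$ as overlay cells. If $d'>0$, no clean cell is shared, so $d\le N(1-\nu)$ leaves $\Tx_2$ enough clean cells for the repeats.

Let $g$ be the size of the $2$-forced cells still owned by $\Tx_1$, and make them shared. The cells of $\Tx_2$ that are neither $2$-forced nor repeat cells have size
\[
S_2-(N\nu_2-y_2-g)\ge g .
\]
Choose the resolving cells among them. The dirty ones lie in slots of class $\emptyset$. If such a slot had shared cells, the resolving cell would be private. Then $b_2>0$ and $\nu_1=0$, and since $g>0$, our order of choice would have put every shared cell among the $2$-forced ones. This is a contradiction. \qed

\section{Proof of Lemma~\ref{str}}\label{appstr}
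Given the rounded noiseless output of a receiver, its noisy output carries $O(n)$ further bits about the input. Given the noisy output, the rounded one has entropy $O(n)$. So Fano's inequality and secrecy give $I(W;[Gx]_0)=d$ and $I(W;[G_ex]_0)=0$.

\subsection{The delayed estimate}
Let $\beta<1$. Apply Lemma~\ref{thr} with $U=\tilde Gx$, $V=P^{-\beta/2}x$ and $F=\tilde\Delta$, and with $\cS$ consisting of $W$ and all estimates. The inputs depend on the channel only through the estimates, so $D=O(n)$ by (\ref{csit}). Also $\Lambda=O(\log P)$. For the resulting levels $r$, (\ref{t1}) and counting give
\[
H([Gx]_0|W)\ge H([Gx]_r,[x]_{r+\beta}|W)+N\bar r,\qquad H([Gx]_0)\le H([Gx]_r)+N\bar r .
\]
Subtracting,
\[
d\le I(W;[Gx]_r)-H([x]_{r+\beta}\,|\,[Gx]_r,W).
\]
Put $X=[x]_r$. Since $H(W)=d$, we conclude that
\begin{equation}\label{beta}
H(W|Y)=0,\qquad H([X]_\beta|Y)=0 .
\end{equation}
If $\beta=1$, take $r=0$. Then (\ref{beta}) holds because $[X]_1$ has bounded average power.

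The pair $([G_ex]_0,r)$ determines $Z$. As $r$ has negligible entropy, secrecy and the independence of the senders survive. With $\chi_t=\lceil\log(1+\|X(t)\|^2)\rceil/\log P$, Jensen's inequality gives $\bar\chi\le1$. This proves (a).

\subsection{The current estimate}
If $\alpha=1$, take $s=s_1=s_2=0$. Otherwise, order the legitimate channel variables as $\hat G(1),G(1),\tilde G(1),\hat G(2),\dots$, and let $\mathcal P_t$ be those preceding $G(t)$. Write $\Omega=(\Omega_1,\Omega_2)$. In this subsection entropies are in bits and all conditioning is shown.

Apply Lemma~\ref{thr} to the single slot $t$, with
\[
U=\hat GX,\qquad V=P^{-\alpha/2}X,\qquad F=\Delta(t),\qquad \cS_t=(W,r,\mathcal P_t,Y^{t-1}).
\]
The sequence $r$ depends on future channels, which we must account for. Since $U$, $V$ and $\cS_t$ are functions of $(W,\Omega,r,\mathcal P_t)$, the relative entropy for this slot satisfies
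\[
D_t\le C+I(G(t);r|W,\Omega,\mathcal P_t).
\]
By the chain rule, $\sum_tD_t\le Cn+H(r)$. The errors of all slots therefore total $O(n\log\log P)$.

Let $s_t$ be the resulting level. By (\ref{t2}), $(Y,W,r,\cG)$ determines $[X]_{s+\alpha}$. Together with (\ref{beta}), this proves the first claim of (c).

Let $\Pi(t)$ be a function of $G(t)$ with $k$ orthonormal rows, and put $Y'_t=[\Pi(t)Y_t]_0$. Use the second part of (\ref{t2}) and count the other $N-k$ coordinates. This gives
\begin{equation}\label{causal}
\sum_tH(Y_t'|Y'^{\,t-1},W,r,\mathcal P_t,G(t))\ge kn\bar s\log P-O(n\log\log P).
\end{equation}
By the chain rule, the left side exceeds $H(Y'|W,r,\cG)$ by a sum with one term for each channel variable. That term is its mutual information with the earlier $Y'_t$, given $W$, $r$ and the earlier channel variables. Those $Y_t'$ are functions of $(W,\Omega,r)$ and the earlier channel variables. So the sum is at most $I(\cG;W,\Omega,r)\le H(r)$. Taking $\Pi=I$ and $\Pi=\Pi_1$ in (\ref{causal}) proves the rest of (c).

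The same argument, applied to $(G_i,X_i,V_i)$ in place of $(G,X,Y)$, proves (d).

\subsection{The eavesdropper}
Apply Lemma~\ref{thr} to the whole block with $U=0$, $V=X$ and $F=G_e$, and with the legitimate channel variables as side information. Here $D=O(n)$. Let $a$ be the resulting levels, truncated at $\chi$ at a cost of $O(n)$ bits. Then (\ref{t2}) and counting give (b). \qed

\section{Proofs of the Special Cases}\label{appcor}
If $E\ge m$, cut $(2,2)$ gives $\kappa_1+\kappa_2+2y-d\ge NL+q\tau$. By (\ref{L2}), $d=0$.

For Corollary~\ref{cor}, note that $q=m_2$, $\Gamma\ge e\tau$ and $\Phi\le d_0+\min(N,E)\tau-d$. By (\ref{phi}) and $y\le q\tau$, we have $\Phi\ge(e-\min(q,e/2))\tau$. Hence $d\le d_0+\gamma\tau$, where $0\le\gamma\le\min(N,E)$. Combining this with $\tau\le\beta$ and $d\le N(1+\alpha-\tau)$ gives the upper bound.

For the lower bound, take
\[
\pi=\alpha,\qquad \tau=\min\Big\{\beta,\frac{N(1+\alpha)-d_0}{N+\gamma}\Big\}\ge\alpha,\qquad y=\min(q,e/2)\tau,\qquad d=d_0+\gamma\tau .
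\]
Choose the other variables as in the case $p_1>0=p_2$ of Lemma~\ref{nf}, with type $\emptyset$ in place of type $1$ if $p_1=0$. Then $\Phi=\Gamma-y\ge y$, so (c) holds. Condition (a) reduces to $d+b_1\nu+\max(y,q\nu)\le N$. If $\alpha=0$ or $q=0$, then $y\le q\nu$ and this is $d\le N(1-\nu)$. If $q=N$, then $b_1=0$ and we also have $d+y\le d+\Phi\le N$. So the scheme achieves $d$ for rational exponents, and continuity covers the rest.

For $(m_1,m_2,n_1,E)=(3,3,1,4)$ and $(\alpha,\beta)=(0,1)$, the point $d=\kappa_1=\mu_{12}=2/5$, $o=1/5$, with all other variables zero, is feasible. Conversely, $\Gamma=4\tau-2(\nu_1+\nu_2)$ and $0\le\Phi\le\tau-d$. So (\ref{phi}) gives $\nu_1+\nu_2\ge\tau+d$ and then $3d\le1+o$. Also $d\le\tau$ and (\ref{L3}) give $2d\le1-o$. Hence $d\le2/5$. \qed

\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, 1975.
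\bibitem{XU} J. Xie and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{NY} M. Nafea and A. Yener, ``Secure degrees of freedom for the MIMO wire-tap channel with a multi-antenna cooperative jammer,'' arXiv:1512.07290.
\bibitem{YKPS} S. Yang, M. Kobayashi, P. Piantanida, and S. Shamai, ``Secrecy degrees of freedom of MIMO broadcast channels with delayed CSIT,'' arXiv:1112.2306.
\bibitem{LA} S. Lashgari and A. S. Avestimehr, ``Blind MIMOME wiretap channel with delayed CSIT,'' arXiv:1405.0521.
\bibitem{LAisit} S. Lashgari and A. S. Avestimehr, ``Blind wiretap channel with delayed CSIT,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{MU} P. Mukherjee and S. Ulukus, ``Secrecy in MIMO networks with no eavesdropper CSIT,'' arXiv:1610.03475.
\bibitem{YKGY} S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' arXiv:1203.2550.
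\bibitem{GJ} T. Gou and S. A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' arXiv:1203.1301.
\bibitem{CE} J. Chen and P. Elia, ``Imperfect delayed CSIT can be as useful as perfect delayed CSIT: DoF analysis and constructions for the BC,'' arXiv:1206.5426.
\bibitem{HAL} ``Time-correlated MISO wiretap channel with delayed CSIT,'' HAL archive, hal-00827756.
\bibitem{MTU} P. Mukherjee, R. Tandon, and S. Ulukus, ``Secure degrees of freedom region of the two-user MISO broadcast channel with alternating CSIT,'' arXiv:1502.02647.
\bibitem{AFJK} E. Ardestanizadeh, M. Franceschetti, T. Javidi, and Y.-H. Kim, ``Wiretap channel with secure rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, 2009.
\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2016.
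\bibitem{FH} K. J. Falconer and J. D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, 1997.
\bibitem{LAS} S. Lashgari, A. S. Avestimehr, and C. Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, 1973.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' arXiv:1203.0730.
\bibitem{Hay} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\end{thebibliography}
\end{document}
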